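\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\lqcd{\Lambda_{\rm QCD}}
\def\jp{J/\psi}
\def\as{\alpha_s}
\def\eps{\epsilon}
\def\bn{{\bf n}}
\def\ub{\bar u}

\begin{document}

\title{Color Flow \& the Polarization of Quarkonium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
NRQCD predictions for charmonium polarization, including those of NRQCD$_c$, take the hadronization of a color-octet pair to be rotationally invariant. I test this by calculating how the gluonic correlators for $M1$ and $E1$ transitions depend on the direction of the Wilson line in the octet matrix elements. Conformal symmetry removes the dependence at order $\as^2$, but it appears at order $\as^3$. I derive the $n_f\as^3$ term in closed form. Assuming conformal invariance at the critical coupling, the full coefficient is $\beta_0$. It follows that no symmetry keeps the ${}^1S_0$ octet channel unpolarized, and that the Nayak--Qiu--Sterman condition for universality fails at three loops. I also show that at lowest order two $M1$ transitions do not randomize the spin.
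\end{abstract}

\section{Introduction}

Polarization has long been the hardest test of quarkonium production theory. NRQCD factorization~\cite{bbl} accounts for the $\psi'$ rate at large transverse momentum through gluon fragmentation into a color-octet pair~\cite{bf}. The same mechanism gives transverse polarization~\cite{cw}, while the measured polarization is weak~\cite{data}. Fleming, Rothstein and Leibovich~\cite{frl,talk} proposed a power counting for charmonium, NRQCD$_c$, which dilutes the polarization in two ways. The ${}^1S_0$ matrix element becomes the largest octet matrix element, and magnetic transitions compete with electric ones in the ${}^3S_1$ channel. They set aside the other possibility, that factorization itself is at fault.

Their prediction shares an assumption with its modern successors: the pair hadronizes with no memory of the direction in which the compensating color went. That direction enters the matrix elements through a lightlike Wilson line. Nayak, Qiu and Sterman~\cite{nqs} pointed out that universality requires the long distance behavior to be independent of it, and found this to hold at two loops. Bodwin {\it et al.}~\cite{bcekl} confirmed the result and noted that no principle behind it was known. Brambilla {\it et al.}~\cite{bcv,bcvw} reduced the polarized matrix elements to gluonic correlators, but had to assume that these are isotropic.

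In the first half of this paper I calculate the anisotropic part of those correlators. The result is Eq.~(\ref{main}). It explains the two-loop cancellation for dipole transitions, and shows that the cancellation does not survive at three loops. The three-loop term proportional to the number of light flavors is derived from ordinary perturbation theory. The purely gluonic term needs one further assumption, which I state where it is used.

In the second half I turn to polarization, and revise both NRQCD$_c$ dilution mechanisms. All the results are perturbative. I do not determine the nonperturbative matrix elements or fit data.

\section{NRQCD Factorization Formalism}

A production cross section is a sum of short distance coefficients times matrix elements. The gauge invariant octet matrix elements are~\cite{nqs}
\begin{equation}
\langle O_8^H\rangle=\langle0|\chi^\dagger\Gamma T^a\psi\,\Phi_\ell^{\dagger ab}\,
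a_H^\dagger a_H\,\Phi_\ell^{bc}\,\psi^\dagger\Gamma' T^c\chi|0\rangle ,\qquad
\Phi_\ell=P\exp\Big[-ig\!\int_0^\infty\! d\lambda\,\ell\cdot A(\lambda\ell)\Big].
\end{equation}
The Wilson line is in the adjoint representation. In the rest frame of $H$ its direction is $\ell=(1,\bn)$, with $\bn$ a unit vector.

Let the pair be made at the origin, and let it become a singlet at time $t$ through a dipole coupling to the field $F=E$ or $B$. Until then its color is carried by an adjoint Wilson line $\Phi_0(t)$ along the time axis. The inclusive probability is governed by
\begin{equation}\label{Gdef}
G_F^{ij}(t_1,t_2)=\langle0|\,{\cal O}_F^{ib}(t_1)^\dagger\,{\cal O}_F^{jb}(t_2)\,|0\rangle ,\qquad
{\cal O}_F^{ib}(t)=T\big[gF^{i,e}(t,{\bf 0})\,\Phi_0^{ec}(t)\,\Phi_\ell^{bc}\big],
\end{equation}
integrated with a weight that describes the pair,
\begin{equation}
C_F^{ij}[w]=\int_0^\infty\! dt_1\,dt_2\;w^*(t_1)\,w(t_2)\,G_F^{ij}(t_1,t_2).
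\end{equation}
For strongly coupled quarkonium, at leading order in $v$ and up to $1/N_c^2$ corrections, each matrix element in Table~\ref{tab} is a wave function factor times one of these tensors~\cite{bcv,bcvw} (see also Ref.~\cite{cv}). In particular the spin density matrix of a $\psi$ made through the ${}^1S_0$ channel is proportional to $C_B^{ij}$.

\begin{table}[t]
\centering
\begin{tabular}{cccc}
\hline
 & $\langle O_8^\psi({}^1S_0)\rangle$ & $\langle O_8^\psi({}^3P_J)\rangle$ & $\langle O_8^\chi({}^3S_1)\rangle$\\
\hline
field $F$ & $B$ & $E$ & $E$\\
weight $w(t)$ & $1$ & $1$ & $t$\\
$k_F$ & $-1$ & $5$ & $5$\\
\hline
\end{tabular}
\caption{Matrix elements governed by one dipole transition. The last row is the anisotropy coefficient found in Eq.~(\ref{Cw}).}
\label{tab}
\end{table}

The quantity studied in Refs.~\cite{nqs,bcekl} is the probability for a free octet pair to end as a singlet. With relative velocity ${\bf v}$ the dipole moment is ${\bf v}t$, so at order $v^2$
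\begin{equation}\label{P}
P_{8\to1}=\frac{v^iv^j}{2N_cd_A}\,C_E^{ij}[t],\qquad d_A=N_c^2-1 .
\end{equation}

\section{Charmonium production at large $p_T$}

Let $\sigma_T$ be the rate into one transverse polarization, $\sigma_L$ the longitudinal rate, and $\lambda_\theta=(\sigma_T-\sigma_L)/(\sigma_T+\sigma_L)$. At large $p_T$ a fragmenting gluon makes a transverse ${}^3S_1$ octet pair. In NRQCD$_c$ this pair hadronizes by two $E1$ or two $M1$ transitions, with rates in the ratio $R=R_{M/E}$~\cite{frl,talk}. If the magnetic transitions randomize the spin, as is commonly assumed~\cite{kramer}, the polarization of direct $\psi$ levels off at
\begin{equation}\label{old}
\lambda_\theta=\frac{3}{3+4R}.
\end{equation}
The ${}^1S_0$ channel is taken to have $\lambda_\theta=0$.

Both mechanisms remain in use. Several next-to-leading order fits rely on a large unpolarized ${}^1S_0$ term~\cite{fits}. The recent resummed fit of Chen, Guo and Ma~\cite{cgm} relies instead on a spin-flip parameter in the ${}^3S_1$ channel. Liu, Ma and Wu~\cite{lmw} observed that the Wilson line permits extra tensor structures in that channel. They estimated these to be suppressed by one power of $\as$, but did not calculate them.

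For a single transition, rotations and parity permit just one extra structure. With $Q^{ij}=n^in^j-\delta^{ij}/3$ and $t_{12}=t_1-t_2$,
\begin{equation}\label{decomp}
G_F^{ij}=\frac{4\as d_A}{\pi}\big[\,\delta^{ij}s_F+Q^{ij}q_F\,\big],\qquad
s_F=\frac{1}{(t_{12}-i0)^4}+O(\as).
\end{equation}
The usual predictions set $q_F=0$. In the next two sections I show that in $d=4-2\eps$ dimensions, for $t_1,t_2>0$,
\begin{equation}\label{main}
q_F=\frac{i\as C_A}{2}\Big(\eps+\frac{\beta_0\as}{4\pi}\Big)h_F+\ldots,\qquad
h_F=\frac{1}{t_{12}-i0}\int_0^1\!du\,\frac{u\ub-\eta_F}{(ut_1+\ub t_2)^3}.
\end{equation}
Here $\ub=1-u$, $\eta_B=0$, $\eta_E=1$, $C_A=N_c$ and $\beta_0=\frac{11}{3}C_A-\frac23n_f$. The omitted terms are of order $\as\eps^2$, $\as^2\eps$ and $\as^3$. The $\frac{11}{3}C_A$ in $\beta_0$ is the part that rests on an assumption.

\section{The Wilson line at order $\as^2$}

I use Feynman gauge and Euclidean times $\tau=it$. The fields sit at $x_k=(\tau_k,{\bf 0})$, and the lightlike line is $x_3=\lambda\ell$ with $\ell=(i,\bn)$. The propagator is $\delta_{\mu\nu}D(x^2)$, where
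\begin{equation}
D(x^2)=\frac{\Gamma(1-\eps)}{4\pi^{d/2}}\,(x^2)^{\eps-1}.
\end{equation}
A gluon from the line on the right of Eq.~(\ref{Gdef}) is described by continuing from $\tau_1>\tau_2>0$, and one from the line on the left by continuing from $0>\tau_1>\tau_2$. I label these continuations $+$ and $-$.

Only terms proportional to $n^in^j$ are needed. Between two points on the time axis $\langle A_0F\rangle=\langle A_iB_j\rangle=0$ and $\langle A_iE_j\rangle\propto\delta_{ij}$. Therefore graphs that use $\Phi_0$, or the commutator term in a field strength, are isotropic at this order. Two classes remain:
\begin{enumerate}
\item[(a)] a three-gluon vertex joins the two field strengths and a lightlike line;
\item[(b)] each field strength is contracted with a lightlike line.
\end{enumerate}

Class (a) describes a gluon ${\cal Q}_\mu$ moving in the background ${\cal A}_\mu=\ell_\mu D((x-x_3)^2)$. For unit charge it obeys $(\partial+i{\cal A})^2{\cal Q}_\mu+2i{\cal F}_{\mu\nu}{\cal Q}_\nu=0$, so its propagator changes by
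\begin{equation}\label{vertex}
P_{\mu\nu}=i\big[\delta_{\mu\nu}\,\ell\cdot(p-q)+2(r_\mu\ell_\nu-r_\nu\ell_\mu)\big]Y,
\end{equation}
with $p=\partial/\partial x_1$, $q=\partial/\partial x_2$ and $r=p+q$. This is the usual three-gluon vertex, apart from terms in $p_\mu$ or $q_\nu$ that drop out of the field strengths. The scalar integral is
\begin{equation}
Y=\int d^dx\prod_{k=1}^3D\big((x-x_k)^2\big)
=\frac{1}{64\pi^d}\int_0^\infty\!\frac{da\,db\,dc}{\Delta^{1+\eps}}\;
e^{-ax_{12}^2-bx_{13}^2-cx_{23}^2},
\end{equation}
where $\Delta=ab+bc+ca$. To get the second form, exponentiate each $(x-x_k)^2$ with a parameter $z_k$, integrate over $x$, and set $(a,b,c)=(z_1z_2,z_1z_3,z_2z_3)/\sum z_k$. The coupling and color factor is $-ig^2T^a_{c'c}T^a_{c'c}=ig^2C_Ad_A$ for the right line, and the opposite for the left.

At ${\bf x}_1={\bf x}_2=0$ the exponent is $-a\tau_{12}^2-b\tau_1^2-c\tau_2^2+2i\lambda L$, with $L=b\tau_1+c\tau_2$. Derivatives of the Gaussian follow from Wick's rule, with mean values
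\begin{equation}
p_i=2b\lambda n_i,\quad q_i=2c\lambda n_i,\quad
p_0=-2a\tau_{12}-2b(\tau_1-i\lambda),\quad q_0=2a\tau_{12}-2c(\tau_2-i\lambda),
\end{equation}
and contractions $\langle pp\rangle=-2(a+b)$, $\langle qq\rangle=-2(a+c)$, $\langle pq\rangle=2a$, each times $\delta_{\mu\nu}$.

The first term of Eq.~(\ref{vertex}) enters both correlators through $\ell\cdot(p-q)\,p_iq_j$. Its $n_in_j$ part gives
\begin{equation}
\int_0^\infty\! d\lambda\,e^{2i\lambda L}\big[8a\lambda(b-c)-8ibc\lambda^2(2a\tau_{12}+b\tau_1-c\tau_2)\big]
=-\frac{2\Delta\,(b\tau_1-c\tau_2)}{L^3}.
\end{equation}
The second term enters $\langle F_{ik}F_{jl}\rangle$ through
\begin{equation}
p_iq_j(r_kn_l-r_ln_k)\to-4bc\lambda\big[(\delta_{ik}n_j+\delta_{jk}n_i)n_l-(k\leftrightarrow l)\big],
\end{equation}
which vanishes when antisymmetrized in $ik$ and in $jl$. It enters $\langle F_{0i}F_{0j}\rangle$ through
\begin{equation}
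-2p_0q_j(ir_i-r_0n_i)-2p_iq_0(r_0n_j-ir_j)\to16\lambda L\tau_{12}\Delta\,n_in_j ,
\end{equation}
and the $\lambda$ integral turns this coefficient into $-4\tau_{12}\Delta/L$.

The magnetic tensor is $\delta_{kl}n_in_j$ antisymmetrized, whose dual is $\delta_{ij}-n_in_j$. The Minkowski correlator $\langle E_iE_j\rangle$ is minus the Euclidean $\langle F_{0i}F_{0j}\rangle$. Thus in both cases
\begin{equation}\label{qa}
q_F^{(a)}=-\frac{g^2C_A}{32\pi^{d-2}}\,(I^+-I^-),\qquad
I=\int\!\frac{da\,db\,dc}{\Delta^{\eps}}\Big[\frac{b\tau_1-c\tau_2}{L^3}+\frac{2\eta_F\tau_{12}}{L}\Big]
e^{-a\tau_{12}^2-b\tau_1^2-c\tau_2^2}.
\end{equation}

The integral converges for $\eps<0$. Set $b=\rho u$, $c=\rho\ub$, $\tau_u=u\tau_1+\ub\tau_2$ and $a'=a+\rho u\ub$. Then $\Delta=\rho a'$, $L=\rho\tau_u$, and the exponent is $-a'\tau_{12}^2-\rho\tau_u^2$. Write $I=S-U$, where $S$ is the integral over all $a'>0$ and $U$ is the integral over $a'=y\rho u\ub$ with $0<y<1$. Using
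\begin{equation}
(u\tau_1-\ub\tau_2)\,\tau_u^{2\eps-3}=2\eps\,u\ub\,\tau_{12}\,\tau_u^{2\eps-3}-\partial_u\big(u\ub\,\tau_u^{2\eps-2}\big)
\end{equation}
in $S$, I find
\begin{align}
S&=-2\,\Gamma(1-\eps)^2\,\tau_{12}^{2\eps-1}\int_0^1\!du\,(u\ub-\eta_F)\,\frac{(\tau_u^2)^\eps}{\tau_u^3},\label{S}\\
U&=\Gamma(1-2\eps)\int_0^1\!du\,dy\,\frac{(u\ub)^{1-\eps}}{y^{\eps}}
\Big[\frac{u\tau_1-\ub\tau_2}{\tau_u^3\,Z^{1-2\eps}}+\frac{2\eta_F(1-2\eps)\,\tau_{12}}{\tau_u\,Z^{2-2\eps}}\Big],
\end{align}
with $Z=\tau_u^2+yu\ub\tau_{12}^2$.

At $\eps=0$ the first term of $U$ vanishes. Indeed, after the $y$ integral and the substitution $x=u\tau_1/\tau_u$ it is proportional to
\begin{equation}
\int_0^1dx\,(2x-1)\ln\frac{(x\tau_1+\bar x\tau_2)(\bar x\tau_1+x\tau_2)}{\tau_1\tau_2},
\end{equation}
whose integrand is odd under $x\leftrightarrow\bar x=1-x$. The second term is elementary, and gives
\begin{equation}
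U\big|_{\eps=0}=\frac{2\eta_FJ(\tau_1,\tau_2)}{\tau_1^2\tau_2^2},\qquad
J=\frac{\tau_1+\tau_2}{2\tau_{12}}-\frac{\tau_1\tau_2}{\tau_{12}^2}\ln\frac{\tau_1}{\tau_2}.
\end{equation}

Now continue to real time. In both orderings $\tau_{12}\to i(t_{12}-i0)$, while $(\tau_u^2)^\eps$ acquires the phase $e^{\pm i\pi\eps}$. The function $U$ is even, regular at $\tau_1=\tau_2$, and homogeneous of degree $4\eps-4$, so it acquires the phase $e^{\pm2i\pi\eps}$. Hence
\begin{equation}\label{Idiff}
I^+-I^-=-4\pi i\eps\Big[h_F+\frac{2\eta_FJ(t_1,t_2)}{t_1^2t_2^2}\Big]+O(\eps^2).
\end{equation}

Class (b) is absent for $B$, because the line makes no magnetic field on the time axis. For $E$ the contraction is $\langle F_{0i}(x_k)\,\ell\cdot A(\lambda\ell)\rangle=in_i\,dD_k/d\lambda$, where $D_k(\lambda)=D(\tau_k^2-2i\lambda\tau_k)$. Both gluons may attach to the right line, both to the left line, or one to each. In each case one of the two pairings has a nonzero color factor. The three terms are, in that order,
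\begin{equation}
q_E^{(b)}=-\pi^2g^2C_A\big[H_{12}^++H_{21}^-+D_1^+(0)D_2^-(0)\big],\qquad
H_{jk}=\int_0^\infty\!d\lambda\,\frac{dD_j}{d\lambda}\,D_k .
\end{equation}
The functions $H_{jk}$ acquire the same phases as $U$, and the phases cancel in the last term. Since $H_{12}+H_{21}=-D_1(0)D_2(0)$, the bracket is $2\pi i\eps(H_{12}-H_{21})+O(\eps^2)$. Rotating the contour at $\eps=0$ gives
\begin{equation}
H_{12}=-\frac{1}{16\pi^4\tau_1\tau_2}\int_0^\infty\!\frac{dy}{(\tau_1+y)^2(\tau_2+y)},\qquad
H_{12}-H_{21}=\frac{J}{8\pi^4\tau_1^2\tau_2^2}.
\end{equation}
So $q_E^{(b)}=-i\eps\as C_AJ/(t_1t_2)^2$, which cancels the contribution of $J$ to Eqs.~(\ref{qa}) and (\ref{Idiff}). What is left is $q_F=\frac i2\eps\as C_Ah_F$, the first term of Eq.~(\ref{main}). In four dimensions both correlators are isotropic at order $\as^2$, at all positive times.

There is a short check of the magnetic result. Integrated over $\lambda$, the background has $\partial_i{\cal F}_{j0}=-n_in_jD(\tau^2)/\tau$ on the axis, up to a multiple of $\delta_{ij}$. Dress the free propagator with the straight-line phase $\exp(-i\int_{x_2}^{x_1}{\cal A})$ and apply $p_iq_j$. The $n_in_j$ term is
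\begin{equation}\label{check}
i\tau_{12}\,D(\tau_{12}^2)\int_0^1du\,u\ub\,\frac{D(\tau_u^2)}{\tau_u}=-\frac{iS}{32\pi^d},
\end{equation}
in agreement with the vertex calculation. The anisotropy is thus due to $D^+-D^-$ at timelike separation, which is the field that the departing charge leaves inside the light cone. For a free gluon in four dimensions there is no such field.

\section{The Wilson line at order $\as^3$}

The next order can be obtained from a Ward identity. Consider the special conformal transformation
\begin{equation}
\delta t=t^2+{\bf x}^2,\qquad \delta{\bf x}=2t\,{\bf x}.
\end{equation}
It maps the time axis to itself, and it maps every light ray from the origin to itself. This property has been used to study heavy-light operators~\cite{ko,bjm}. The method of trading an $O(\eps)$ term for a $\beta$ function term of the next order is also known~\cite{bkm,bm,vlad}.

The infinite end of $\Phi_\ell$ plays no role. Points with $\lambda>\max(t_1,t_2)/2$ are spacelike to both field strengths and to both lines $\Phi_0$. That part of $\Phi_\ell$ therefore cancels against $\Phi_\ell^\dagger$ in Eq.~(\ref{Gdef}). The transformation then acts only on the two field strengths, through
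\begin{equation}
{\cal K}=\sum_{k=1,2}\Big(t_k^2\frac{\partial}{\partial t_k}+4t_k\Big).
\end{equation}
It commutes with rotations, so it does not mix $s_F$ and $q_F$.

Absorb the bare coupling into the gauge field and integrate out the massless quarks. The action is $\int F^2/4g_0^2+\Gamma_q[A]$, plus gauge fixing terms whose variation is BRST exact and drops out of $G_F$. The massless Dirac action is conformally invariant in every dimension, and so is $\Gamma_q$. The only breaking comes from
\begin{equation}
\delta\int d^dx\,\frac{F^2}{4g_0^2}=\frac{\eps}{g_0^2}\int d^dx\;t\,F^2,\qquad
\frac{\eps}{g_0^2}=\frac{\mu^{-2\eps}}{g^2}\Big(\eps+\frac{\beta_0\as}{4\pi}+\ldots\Big).
\end{equation}

Keep the terms of $G_F$ of order $\as^2$ and $n_f\as^3$, and let $\beta_0^q=-\frac23n_f$. The Ward identity reads
\begin{equation}\label{ward}
{\cal K}q_F=\Big(\eps+\frac{\beta_0^q\as}{4\pi}\Big)M_F ,
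\end{equation}
where $M_F$ is $q_F$ with one insertion of a fixed multiple of $\mu^{-2\eps}g^{-2}\int tF^2$. The anisotropic graphs of order $n_f\as^3$ are those of classes (a) and (b) with a quark loop in a propagator or in the three-gluon vertex. The coupling counterterm makes that loop finite. What remains, in $q_F$ and in $M_F$, are tree graphs integrated over a finite segment of the light ray. They have no further pole in $\eps$.

Hence the quark loop correction to $M_F$ drops out of Eq.~(\ref{ward}) as $\eps\to0$, and only the lowest order $M_F$ is needed. The previous section fixes it to be $\frac i2\as C_A{\cal K}h_F$. It follows that in four dimensions
\begin{equation}
{\cal K}X=0,\qquad X\equiv q_F\big|_{n_f\as^2}-\frac{i\as C_A}{2}\,\frac{\beta_0^q\as}{4\pi}\,h_F .
\end{equation}

It remains to show that $X=0$. The equation ${\cal K}X=0$ says that $t_{12}^4X$ is unchanged by $t_k\to t_k/(1+\kappa t_k)$. Under this map
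\begin{equation}
\frac{t_{12}}{t_2}\to\frac{t_{12}}{t_2\,(1+\kappa t_1)},
\end{equation}
so as $\kappa\to\infty$ the two fields come much closer to each other than to the origin. Their operator product expansion then applies. The only operator of dimension zero is the identity. Its expectation value is independent of $\bn$, because $\Phi_\ell^\dagger\Phi_\ell=1$, so it contributes to $s_F$ alone. Every other operator is suppressed by a power of $t_{12}/t_2$, times logarithms, and so is $t_{12}^4h_F$.

Thus $t_{12}^4X$ tends to zero along a path on which it is constant, and $X=0$ for $t_1\ne t_2$. The expansion also shows that the singular terms of $X$ are boundary values from ${\rm Im}\,t_{12}<0$, which excludes a contact term. This establishes the $n_f$ term in Eq.~(\ref{main}). It is scheme independent, since the preceding order vanishes.

Equation~(\ref{check}) gives the same coefficient. Vacuum polarization multiplies $D(\tau_u^2)$ by $1+(\beta_0^q\as/4\pi)\ln\mu^2\tau_u^2$, up to a constant, and this replaces $\eps$ by $\eps+\beta_0^q\as/4\pi$ in $D^+-D^-$. With a running coupling the field inside the light cone is no longer a pure gauge. For this reason the result disagrees with Ref.~\cite{nayak}, which argues for independence of $\ell$ to all orders by treating that field as a pure gauge.

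The argument for $X=0$ applies to $q_F$ itself whenever the Ward identity has no anomalous term. If the field strength has scaling dimension $\Delta_F$, one replaces $4$ by $2\Delta_F$ in ${\cal K}$ and in $t_{12}^4$. So conformal symmetry implies isotropy. This is the principle behind the two-loop cancellation in Refs.~\cite{nqs,bcekl} at order $v^2$: the anisotropic graphs of that order are not yet sensitive to the running of the coupling.

The same observation gives the gluonic term. At the critical coupling, $\eps=-\beta_0\as/4\pi+\ldots$, correlators of local gauge invariant operators are conformally covariant~\cite{bmms}. I assume that this also holds for $G_F$, with all ultraviolet subdivergences minimally subtracted.\footnote{These include divergences at the origin, whose counterterms can contain further lightlike lines, as for non-global logarithms~\cite{ngl}. I have not proved that they respect the Ward identity. They do not enter the $n_f$ term.} Then $q_F$ vanishes at the critical coupling, which requires $\beta_0^q\to\beta_0$ and completes Eq.~(\ref{main}).

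Without this assumption, $\beta_0$ below should be read as giving the $n_f$ dependence. Since the $\as^3$ term is linear in $n_f$ with nonzero slope, it can in any case vanish for at most one value of $n_f$.

\section{Polarization predictions}

Take a real, smooth weight $w$ supported at times $0<t\ll1/\lqcd$. The integral over $u$ in $h_F$ is symmetric in $t_1$ and $t_2$. The principal value part of $1/(t_{12}-i0)$ therefore cancels in $C_F[w]$, and the delta function leaves $i\pi(\frac16-\eta_F)\int dt\,w^2/t^3$. For the isotropic part I use $(t-i0)^{-4}=\frac16\int_0^\infty d\omega\,\omega^3e^{-i\omega t}$. With each tensor structure at its leading order,
\begin{equation}\label{Cw}
C_F^{ij}[w]=\frac{2\as d_A}{3\pi}\,N[w]\Big\{\delta^{ij}+k_F\,\frac{\beta_0C_A\as^2}{8}\,f[w]\,Q^{ij}\Big\},\qquad
k_B=-1,\quad k_E=5,
\end{equation}
where
\begin{equation}
N[w]=\int_0^\infty\!d\omega\,\omega^3\Big|\int dt\,e^{i\omega t}w(t)\Big|^2,\qquad
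f[w]=\frac{1}{N[w]}\int\frac{dt}{t^3}\,w(t)^2 .
\end{equation}

The weight enters the anisotropy only through $f$, and
\begin{equation}\label{hardy}
0<f[w]\le1 .
\end{equation}
The upper bound is a Hardy inequality, with the standard Mellin transform proof. Write $w=\int\frac{d\nu}{2\pi}c(\nu)t^{1+i\nu}$, so that $\int dt\,w^2/t^3=\int\frac{d\nu}{2\pi}|c|^2$. Since $|c|$ is even for real $w$,
\begin{equation}
N[w]=\int\frac{d\nu}{2\pi}\,|c|^2\,|\Gamma(2+i\nu)|^2\cosh\pi\nu
=\int\frac{d\nu}{2\pi}\,|c|^2\,(1+\nu^2)\,\pi\nu\coth\pi\nu .
\end{equation}
The factor multiplying $|c|^2$ is at least one, and $f\to1$ when $w=t$ over a long logarithmic range. The lower bound means that no real weight averages the anisotropy away.

\paragraph{The ${}^1S_0$ channel.} The spin density matrix of the $\psi$ is proportional to $C_B^{ij}$. With respect to the axis $\bn$, Eq.~(\ref{Cw}) gives
\begin{equation}\label{lam1S0}
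\lambda_\theta({}^1S_0)=\frac{\beta_0C_A\as^2}{16}\,f[w],
\end{equation}
which is transverse and equals $\frac{27}{16}\as^2f$ for three flavors. A pair with no spin yields a polarized $\psi$.

Equation~(\ref{lam1S0}) describes transitions at perturbative times. The physical matrix element, with $w=1$, is sensitive to $t\sim1/\lqcd$, and I cannot give its anisotropy. However, the symmetry argument for setting it to zero is invalid. The effect also costs no power of $1/m_c$. In NRQCD$_c$ it is of order $(\lqcd/m_c)^2$, like the leading octet matrix element itself.

The axis depends on the process. The magnetic anisotropy is linear in the lightlike lines, and the transformation above preserves all rays from the origin. For several outgoing partons with color charges ${\bf T}_k$, and a pair with charge ${\bf T}$, the only change is in the color factor:
\begin{equation}
Q^{ij}(\bn)\to-\sum_k\frac{\langle{\bf T}_k\cdot{\bf T}\rangle}{C_A}\,Q^{ij}(\bn_k).
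\end{equation}
In the fragmentation $g\to c\bar c({}^1S_0)+g$ there are three octets coupled to a singlet. The Wilson line and the hard gluon then have weight $\frac12$ each.

\paragraph{Universality.} In Eq.~(\ref{P}) take $w=t$ between $t_{\rm min}\sim1/m$ and an infrared cutoff $t_{\rm max}$, switched off smoothly at both ends. Both $N[w]$ and $N[w]f[w]$ equal $\ln(t_{\rm max}/t_{\rm min})$ up to constants, so
\begin{equation}\label{threeloop}
P_{8\to1}=\Big\{\frac{\as}{3\pi N_c}\,v^2+\ldots
+\frac{5\beta_0\as^3}{24\pi}\Big[({\bf v}\cdot\bn)^2-\frac{v^2}{3}\Big]\Big\}\ln\frac{t_{\rm max}}{t_{\rm min}} .
\end{equation}
The dots are isotropic corrections. The first term reproduces the known mixing of octet $S$ waves with singlet $P$ waves~\cite{bbl}. There is no $\bn$ dependence at two loops, in agreement with Refs.~\cite{nqs,bcekl}.

At three loops the coefficient of the infrared logarithm depends on $\bn$. This term cannot be put in a short distance coefficient, or in a rotationally invariant matrix element. It drops out after an average over the direction of ${\bf v}$, so it is an obstruction for polarized rates.

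To this order the term equals $\frac5{24}[({\bf v}\cdot\bn)^2-v^2/3]\,[\as^2(1/t_{\rm max})-\as^2(1/t_{\rm min})]$. It is the integral of a total derivative because the prefactor in Eq.~(\ref{main}) is the $d$-dimensional $\beta$ function. A test that looks only for $1/\eps$ poles could therefore miss it.

\paragraph{The ${}^3S_1$ channel.} Finally I return to Eq.~(\ref{old}). I work in the static limit, where the fields act at the production point with unit weight. On a pair with color $T^c$ the $M1$ operator is proportional to
\begin{equation}
{\bf B}^a\cdot\big[(\boldsymbol\sigma_1-\boldsymbol\sigma_2)\{T^a,T^c\}
+(\boldsymbol\sigma_1+\boldsymbol\sigma_2)[T^a,T^c]\big].
\end{equation}
Only the first term can make a color singlet, and it interchanges spin zero and spin one. A singlet cannot stay a singlet under an $M1$ transition. So the only route to the $\psi$ passes through a ${}^1S_0$ octet, with color factor $d^{abc}$.

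Let ${\bf e}$ and ${\bf e}'$ be real polarization vectors of the initial pair and of the $\psi$. The lowest order amplitude to emit gluons with energies $\omega_{1,2}$ and magnetic polarizations ${\bf b}_{1,2}$ is proportional to
\begin{equation}
\frac{d^{abc}}{\omega_1+\omega_2}\Big[\frac{({\bf b}_1\cdot{\bf e})({\bf b}_2\cdot{\bf e}')}{\omega_2}
+\frac{({\bf b}_2\cdot{\bf e})({\bf b}_1\cdot{\bf e}')}{\omega_1}\Big].
\end{equation}
The sum over helicities and directions replaces $b^ib^{j*}$ by a multiple of $\delta^{ij}$, with measure $\omega^3d\omega$ for each gluon. At any fixed total energy, with $x=\omega_1/(\omega_1+\omega_2)$, the rate is proportional to
\begin{equation}
\int_0^1dx\,\big[x^3\bar x+x\bar x^3+2x^2\bar x^2({\bf e}\cdot{\bf e}')^2\big]
=\frac{3+2({\bf e}\cdot{\bf e}')^2}{30}.
\end{equation}
Although the intermediate pair has no spin, interference between the two orders of emission passes on some of the alignment.

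There is no interference with the $E1$ amplitude at this order, since $\langle E_iB_j\rangle=0$ on the time axis. The total rate is then proportional to $({\bf e}\cdot{\bf e}')^2+R\,[3+2({\bf e}\cdot{\bf e}')^2]/11$. Averaging over transverse ${\bf e}$ gives $\sigma_T\propto\frac12+\frac{4R}{11}$ and $\sigma_L\propto\frac{3R}{11}$. In place of Eq.~(\ref{old}) I obtain
\begin{equation}\label{new}
\lambda_\theta=\frac{11+2R}{11+14R}.
\end{equation}
For $R=0,1,\infty$ this gives $1,\frac{13}{25},\frac17$, instead of $1,\frac37,0$. The spin-flip parameter of Ref.~\cite{cgm} is $\xi=\sigma_L/2\sigma_T=3R/(11+8R)$.

At the next order, $\as^3$, the correlator of the four magnetic fields can depend on $\bn$ only through a class (a) correction to one of its two propagators. That correction is $O(\eps)$. So at separated times the anisotropic structures of Ref.~\cite{lmw} vanish at the order at which they were estimated to appear, and they cannot begin before $\as^4$. Isotropic corrections will change the numbers in Eq.~(\ref{new}), and I have not computed them.

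\section{Conclusion}

I have calculated how the correlators for dipole transitions of an octet pair depend on the direction of the recoiling color. In a conformal theory there is no dependence, which accounts for the two-loop tests of factorization at order $v^2$. In QCD the running coupling leaves a field inside the light cone, and the dependence begins at three loops. Its $n_f$ part is given by Eq.~(\ref{main}), and so is the rest if conformal invariance holds at the critical coupling.

The NRQCD$_c$ polarization prediction changes in two ways. At lowest order in the static limit, the level reached at large $p_T$ is Eq.~(\ref{new}), which stays transverse even when magnetic transitions dominate. More importantly, the unpolarized matrix elements and $R_{M/E}$ are not enough to fix the polarization. Each channel in Table~\ref{tab} needs a quadrupole matrix element of the same order in the power counting, with an orientation set by the color flow of the hard process. The same is true in the standard power counting.

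How large these matrix elements are for charmonium remains open. The perturbative coefficients give no reason to neglect them: for three flavors the electric anisotropy in Eq.~(\ref{Cw}) is $\frac{135}{8}\as^2f$, which is of order one at $\as=\frac14$ and $f=1$. Measuring the polarization with respect to the direction of a nearby jet would be one way to look for them.

\end{document}
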